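\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\sect}[1]{\par\bigskip\centerline{\textsc{#1}}\nopagebreak\medskip}
\newenvironment{st}[1]{\par\medskip\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\textit{Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\centerline{\bf CLASSIFICATION AND COMPLETE REDUCIBILITY OF REPRESENTATIONS}
\centerline{\bf OF THE NONSTANDARD $q$-DEFORMED ALGEBRAS OF TYPES $A$, $D$, $E$}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
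The nonstandard deformation $U'_q({\rm so}_n)$ is the type $A$ member of a
series of algebras $U'_q(\kk)$ attached to the Dynkin diagrams of types $A$,
$D$, $E$. For every such diagram of rank $r\ge 2$ and every nonzero complex $q$
which is not a root of unity, we prove that all finite dimensional
representations of $U'_q(\kk)$ are completely reducible, and we classify the
irreducible ones. They are the deformations of the irreducible representations
of the Lie algebra $\kk$, together with $2^r$ nonclassical series, whose
parameters and dimensions are determined. In type $A$ this is the theorem of
Iorgov and Klimyk.
\end{abstract}

\sect{1. Introduction}

Let $\g$ be a simple complex Lie algebra and let $\kk$ be the subalgebra fixed by
its Chevalley involution. Inside the Drinfeld--Jimbo algebra $U_q(\g)$ the role
of $U(\kk)$ is played by a coideal subalgebra $U'_q(\kk)$, now often called a
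split $\imath$quantum group \cite{Le,Ko}. For $\g={\rm sl}_n$ it is the algebra
$U'_q({\rm so}_n)$ of Gavrilik and Klimyk \cite{GK}. For the other simply laced
$\g$ it is defined by the same trilinear relations, imposed along the edges of
the Dynkin diagram. The Lie algebras deformed in this way are
\[
{\rm so}_{r+1}\ (A_r),\qquad {\rm so}_r\oplus{\rm so}_r\ (D_r),\qquad
{\rm sp}_8\ (E_6),\qquad {\rm sl}_8\ (E_7),\qquad {\rm so}_{16}\ (E_8).
\]
Representations of these algebras are needed in several subjects:
\smallskip

1. Harmonic analysis on quantum symmetric spaces \cite{No}.

2. Centralizers of tensor powers of spin representations \cite{We2,BER}.

3. Monodromy of the boundary Casimir connection \cite{BM}.
\smallskip

Iorgov and Klimyk \cite{IK} proved that, away from roots of unity, finite
dimensional representations of $U'_q({\rm so}_n)$ are completely reducible, and
that the irreducible ones are those of the known classical and nonclassical
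series. Wenzl \cite{We1} obtained the classification again by means of Verma
modules. For other coideal subalgebras, classification results have been found
one family at a time, sometimes under restrictions on the weights: see Molev
\cite{Mo}, Watanabe \cite{Wa1}, Kolb and Stephens \cite{KS}, Stroppel and Wang
\cite{SW}, and Wang \cite{Wg}. One-dimensional representations were classified in
general by Schl\"osser \cite{Sc}, and roots of unity are studied by Song and Zhang
\cite{SZ}. The closest general result is due to Watanabe \cite{Wa2}. For an
indeterminate $q$ he introduced integrable modules and showed that the simple ones
occur in finite dimensional $U_q(\g)$-modules. In our terminology this concerns the
representations of type $0$; it covers neither the half-integral and nonclassical
representations nor algebraic values of $q$. To our knowledge, neither the
classification nor complete reducibility was known for the split algebras of types
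$D_r$ ($r\ge4$), $E_6$, $E_7$, $E_8$.

In this paper both parts of the Iorgov--Klimyk theorem are proved for all diagrams
of types $A$, $D$, $E$ of rank $r\ge2$, under the same hypothesis on $q$ and with
no assumption on the representations. Complete reducibility is Theorem~1. By
Theorems 2 and 3, there is one irreducible representation $T_\omega$ for each
irreducible representation $\omega$ of $\kk$, and the remaining ones are
representations $T_{\epsilon,\omega}$, where $\epsilon\in\{\pm1\}^r$ and $\omega$
satisfies an explicit congruence. The dimension of $T_\omega$ is $\dim\omega$, and
that of $T_{\epsilon,\omega}$ is $\dim\omega$ divided by a fixed power of $2$. We do
not give formulas for matrix elements.

The induction in \cite{IK} rests on multiplicity free restriction, which is not
available in types $D$ and $E$. We use neither Gel'fand--Tsetlin bases nor a Cartan
subalgebra of $U'_q(\kk)$. Every representation of the classical type is shown to be
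a quotient of a tensor product $S\otimes V$, where $S$ is one of two fixed small
representations and $V$ is a $U_q(\g)$-module. The endomorphism algebra of
$S\otimes V$ carries a nondegenerate trace, and it is semisimple wherever the
weights of this trace have no poles. This criterion is familiar from Hecke algebras
\cite{GP}. The main step, in section 7, excludes the poles without computing the
weights, by differentiating characters at a Coxeter element. The nonclassical
representations are then reduced to classical ones for the parameter $-q$.

All representations are finite dimensional. A numerical $q$ is nonzero and is not a
root of unity, except when we explicitly put $q=1$.

\sect{2. The $q$-deformed algebras $U'_q(\kk)$}

Let $\g$ be of type $A$, $D$ or $E$ and of rank $r\ge2$, with Cartan matrix
$(a_{ij})$, simple roots $\alpha_i$, simple reflections $s_i$ and Coxeter number
$h$. Colour the diagram in two colours, neighbours being coloured differently, and
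number the vertices of one colour first. Let $w_0$ be the longest element of the
Weyl group and $\rho$ the half-sum of the positive roots. For a weight $\mu$ put
$\mu_i=(\mu,\alpha_i)$, where $(\alpha_i,\alpha_i)=2$, and $\mu^*=-w_0\mu$. We write
$\alpha_i^*=\alpha_{i^*}$.

The algebra $U'_q(\kk)$ has generators $I_1,\dots,I_r$ and relations
\begin{align}
I_i^2I_j-(q+q^{-1})I_iI_jI_i+I_jI_i^2&=-I_j &&\text{if } a_{ij}=-1,\label{r1}\\
I_iI_j&=I_jI_i &&\text{if } a_{ij}=0.\label{r2}
\end{align}
The semisimple Lie algebra $\kk$ has the basis $X_\alpha=f_\alpha-e_\alpha$,
$\alpha>0$, formed from a Chevalley basis of $\g$. For $q=1$ the relations above
define $U(\kk)$, with $I_i=X_i:=X_{\alpha_i}$ \cite{Be}.

Let $H$ be the simply connected compact group with Lie algebra
$\bigoplus\mathbb RX_\alpha$. Its irreducible representations are denoted by
$\omega$ and their characters by $\chi_\omega$. The $X_\alpha$ are orthonormal for a
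rational multiple of the Killing form of $\g$, so $\Omega=-\sum X_\alpha^2$ is a
Casimir element of $\kk$. Its eigenvalues $c(\omega)$ are rational with bounded
denominators, and each of them is attained by finitely many $\omega$. The element
$\exp(\frac\pi2X_i)\in H$ acts on $\g$ as a representative of $s_i$. Hence the
$rh/2$ elements $X_\alpha$ are conjugate under $H$ up to sign, and for each $i$
\begin{equation}\label{cas}
c(\omega)\dim\omega=\frac{rh}2\sum m^2 ,
\end{equation}
where $\ii m$ runs over the eigenvalues of $X_i$ in $\omega$, with multiplicities,
and $\ii=\sqrt{-1}$.

We shall vary $q$. Fix a positive integer $N$ divisible by $8$ such that
$Nc(\omega)/h\in\Z$ for all $\omega$. Let $\F=\C(v)$ and $q=v^N$. Call
$a\in\C^\times$ \emph{admissible} if $a=1$ or $a$ is not a root of unity. The
rational functions regular at all admissible points form a principal ideal domain
$R\subset\F$. We also use $\hat R=\C[[v-1]]$ and its field of fractions $\hat\F$.
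When $q$ is a given number, we fix $a$ with $a^N=q$ and evaluate fractional powers
of $q$ at $v=a$.

\sect{3. Representations of the classical and nonclassical types}

Put
\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad [m]_+=\frac{q^m+q^{-m}}{q-q^{-1}},\qquad
x(z)=\frac{z+z^{-1}}{q-q^{-1}},
\]
so that $\ii[m]=x(\ii q^m)$ and $\pm[m]_+=x(\pm q^m)$. Since $x(z)=x(z')$ only for
$z'=z^{\pm1}$, the numbers $\ii[m]$, $m\in\frac12\Z$, are distinct and the four sets
\[
\Sigma_\kappa=\{\ii[m]: m\in\kappa+\Z\}\quad(\kappa=0,\tfrac12),\qquad
\Sigma_\pm=\{\pm[m]_+: m\in\tfrac12+\Z\}
\]
are disjoint. From \cite{IK} we need only the following consequence of the case
$n=3$ (see also \cite{HP}): \emph{in a representation of $U'_q({\rm so}_3)$ each of
the two generators is diagonalizable, with eigenvalues in the union of these four
sets.} Every vertex of our diagram has a neighbour, so this holds for all $I_i$.

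A representation has \emph{classical type $\kappa$} if the spectra of all $I_i$ lie
in $\Sigma_\kappa$. It has \emph{nonclassical type}
$\epsilon=(\epsilon_1,\dots,\epsilon_r)$ if the spectrum of $I_i$ lies in
$\Sigma_{\epsilon_i}$ for every $i$. Whenever the spectrum of $I_i$ lies in
$\Sigma_\kappa$, let $\gamma_i$ be the operator equal to $(-1)^{m-\kappa}$ on the
eigenspace of $\ii[m]$.

\begin{st}{Proposition 1}
Every representation of $U'_q(\kk)$ is a direct sum of representations of the types
$0$, $\frac12$ and $\epsilon\in\{\pm1\}^r$. In a representation of type $\kappa$,
\begin{equation}\label{gam}
\gamma_i^2=1,\qquad \gamma_i\gamma_j=(-1)^{2\kappa a_{ij}}\gamma_j\gamma_i,\qquad
\gamma_iI_j=(-1)^{a_{ij}}I_j\gamma_i .
\end{equation}
\end{st}

\begin{pf}
If $I_i\xi=x(z)\xi$ and $a_{ij}=-1$, then \eqref{r1} gives
\begin{equation}\label{shift}
(I_i-x(qz))(I_i-x(q^{-1}z))I_j\xi=0 .
\end{equation}
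So the eigenspaces of $I_i$ belonging to one of the four sets add up to a
subrepresentation. We may therefore assume that the spectrum of each generator lies
in a single set. Suppose that for $I_i$ this set is $\Sigma_\kappa$. The last
relation in \eqref{gam} follows from \eqref{r2} and \eqref{shift}. It shows that for
a neighbour $j$ the spectrum of $I_j$ is symmetric about $0$, and so lies in some
$\Sigma_{\kappa'}$ with $\kappa'\in\{0,\frac12\}$. As $\gamma_i$ interchanges the
eigenspaces of $I_j$ for $\ii[m]$ and $\ii[-m]$, we get
$\gamma_i\gamma_j=(-1)^{2\kappa'}\gamma_j\gamma_i$. Exchanging $i$ and $j$ gives
$\kappa=\kappa'$. The assertion follows because the diagram is connected.
\end{pf}

For classical eigenvalues, \eqref{shift} says that $I_j$ changes $m$ by $\pm1$. In
this form the argument also applies for $q=1$, where $[m]=m$. Thus each $\omega$ has
type $0$ or $\frac12$.

Let $\mathcal C$ be the complex algebra with generators $\gamma_i$ and relations
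$\gamma_i^2=1$, $\gamma_i\gamma_j=(-1)^{a_{ij}}\gamma_j\gamma_i$. It is a twisted
group algebra of $(\Z/2)^r$. Hence it is semisimple, and its simple modules have
dimension $2^{k/2}$, where $k$ is the rank of $(a_{ij})$ modulo $2$. For
$\kappa=\frac12$ let $S$ be a fixed simple $\mathcal C$-module. For $\kappa=0$ let
$S=\C$ with $\gamma_i=1$. In both cases
\begin{equation}\label{S}
I_i=\ii[\kappa]\gamma_i
\end{equation}
defines a representation of type $\kappa$ on $S$; for $\kappa=\frac12$ this is the
identity $[\frac12]^2(2+q+q^{-1})=1$. At $q=1$, $\kappa=\frac12$, these are the
generalized spin representations of \cite{HKL}.

A \emph{family of type $\kappa$} is a free $R$-module $L$ of finite rank with
operators $I_i$ which satisfy \eqref{r1}, \eqref{r2} and are diagonalizable over $\F$
with eigenvalues in $\Sigma_\kappa$. For $m\ne m'$ the difference
\[
[m]-[m']=[(m-m')/2]\,\bigl(q^{(m+m')/2}+q^{-(m+m')/2}\bigr)
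\]
is a unit of $R$. So the spectral projections of $I_i$ are polynomials in $I_i$ over
$R$, and \eqref{gam} holds in $L$. For admissible $a$ the \emph{fibre}
$L(a)=L/(v-a)L$ is a representation of type $\kappa$. The character of the
$H$-module $L(1)$ is denoted by $\ch L$. We regard $S$ as a family by \eqref{S}.

In sections 4--7 the value of $\kappa$ is fixed, and all families and all $\omega$
have type $\kappa$. Homomorphisms, and $\Hom$ and $\End$ without subscripts, refer to
maps commuting with the $I_i$.

\sect{4. Tensor products}

We take the generators $E_i,F_i,K_i^{\pm1}$ of $U_q(\g)$ with
$\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and
$\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$, as in \cite{Ja}. A \emph{lattice} is an
$R$-form of a finite dimensional type 1 module of $U_q(\g)$ over $\F$ which is the
sum of its weight spaces and is stable under the $E_i,F_i$. Its fibre at $1$ is a
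$\g$-module. Direct sums, tensor products and duals of lattices are lattices.

For dominant $\lambda$, let $V_\lambda$ be the lattice generated by the $F_i$ from a
highest vector $\xi_\lambda$ of the irreducible module of highest weight $\lambda$.
Let $U^-$ be the algebra with generators $F_i$ and the $q$-Serre relations. We use
the standard fact \cite{APW,Ja} that, over $\F$ and at every admissible point,
\begin{equation}\label{weyl}
\dim\Bigl(U^-\big/\sum\nolimits_iU^-F_i^{\lambda_i+1}\Bigr)
=\operatorname{rank}V_\lambda ;
\end{equation}
both sides are given by Weyl's formula.

Over $\F$ the map $I_i\mapsto F_i-q^{-1}E_iK_i^{-1}$ identifies $U'_q(\kk)$ with a
right coideal subalgebra of $U_q(\g)$ \cite{Le,Ko}. Hence for a family $L$ and a
lattice $V$ the operators
\begin{equation}\label{co}
I_i\otimes K_i^{-1}+1\otimes(F_i-q^{-1}E_iK_i^{-1})
\end{equation}
on $L\otimes V$ satisfy \eqref{r1} and \eqref{r2}. We have
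$(L\otimes V)\otimes W=L\otimes(V\otimes W)$, and at $v=1$ we get the usual tensor
product of $\kk$-modules.

\begin{st}{Proposition 2}
Let $s\in L$ be an eigenvector of $I_i$ with eigenvalue $\ii[m]$, and let $W_n$ be
the $(n+1)$-dimensional irreducible type 1 module for $E_i,F_i,K_i^{\pm1}$. The
characteristic polynomial of \eqref{co} on $s\otimes W_n$ is
\[
p_{m,n}(y)=\prod_{k=0}^n\bigl(y-\ii[m+n-2k]\bigr).
\]
Consequently $L\otimes V$ is a family, and
$\gamma_i(l\otimes\xi)=(-1)^{\mu_i}\gamma_il\otimes\xi$ for $l\in L$ and $\xi\in V$ of
weight $\mu$.
\end{st}

\begin{pf}
The case $n=0$ is clear. For $n=1$ the matrix is
$\bigl(\begin{smallmatrix}\ii q^{-1}[m]&-1\\1&\ii q[m]\end{smallmatrix}\bigr)$, with
eigenvalues $\ii[m\pm1]$. The general case follows by induction from
$W_n\otimes W_1\cong W_{n+1}\oplus W_{n-1}$. The roots of $p_{m,n}$ are distinct and
all weights of $W_n$ have the parity of $n$, which gives the last assertions.
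\end{pf}

The presentation used in the next proof goes back, for trivial $S$, to Kostant
\cite{K2} when $q=1$ and to Watanabe \cite{Wa2} when $q$ is an indeterminate.

\begin{st}{Proposition 3}
{\rm(a)} The family $S\otimes V_\lambda$ is generated by $S\otimes\xi_\lambda$.

{\rm(b)} Every representation of type $\kappa$ at an admissible point $a$ is a
quotient of $(S\otimes V)(a)$ for some lattice $V$. Every family is a quotient of
some $S\otimes V$.
\end{st}

\begin{pf}
(a) For $\xi$ of weight $\mu$, the vector $I_i(s\otimes\xi)-s\otimes F_i\xi$ involves
only the weights $\mu$ and $\mu+\alpha_i$. Use induction on the height of
$\lambda-\mu$.

(b) Work over a field: either $\F$, or $\C$ with $v=a$. Let $D$ be the quotient of
the free module $U'_q(\kk)\otimes S$ on the vector space $S$ by the relations
$p_{m,\lambda_i}(I_i)\otimes s=0$, imposed for all $i$ and all $s\in S$ with
$I_is=\ii[m]s$. By (a) and Proposition 2, $D$ maps onto $S\otimes V_\lambda$. Filter
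$D$ by the degree in the $I_i$. The leading terms of \eqref{r1}, \eqref{r2} are the
$q$-Serre relations. So $\operatorname{gr}D$ is a $U^-$-module generated by $S$, and
$F_i^{\lambda_i+1}S=0$ in it. By \eqref{weyl},
$\dim D\le\dim S\cdot\operatorname{rank}V_\lambda$. Thus $D\cong S\otimes V_\lambda$.

Let $M$ be of type $\kappa$. By \eqref{gam}, the maps
$\phi\mapsto\gamma_i\phi\gamma_i$ are commuting involutions on the space of all
linear maps $S\to M$. Let $\phi$ be a joint eigenvector, with signs $\eta_i$. Choose
$\lambda$ with $(-1)^{\lambda_i}=\eta_i$ and all $\lambda_i$ large. If
$I_is=\ii[m]s$, then $\phi(s)$ is a sum of eigenvectors of $I_i$ with eigenvalues
$\ii[m']$, $m'\in m+\lambda_i+2\Z$. Hence it is annihilated by
$p_{m,\lambda_i}(I_i)$. So $s\otimes\xi_\lambda\mapsto\phi(s)$ extends to a
homomorphism $S\otimes V_\lambda\to M$. The images of finitely many such $\phi$ span
$M$, and we take for $V$ the direct sum of the corresponding $V_\lambda$.

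If $M$ is a family, take joint eigenvectors spanning $\Hom_R(S,M)$ and extend them
over $\F$. By (a) the extensions map the families $S\otimes V_\lambda$ into $M$.
\end{pf}

\sect{5. Auxiliary propositions}

For a family $L$, let $A_L\subset\End_RL$ be the $R$-algebra generated by the $I_i$.

\begin{st}{Proposition 4}
There are representations $\hat L_\omega$, free over $\hat R$ and with fibres
$\omega$, such that for every family $L$ with $\ch L=\sum n_\omega\chi_\omega$
\[
L\otimes\hat R\cong\bigoplus_\omega\hat L_\omega^{\,\oplus n_\omega},\qquad
A_L\otimes\hat R=\prod_{n_\omega>0}\End_{\hat R}\hat L_\omega .
\]
\end{st}

\begin{pf}
The algebra $A_L$ is free of finite rank over $R$. Its fibre at $1$ is a finite
dimensional quotient of $U(\kk)$, hence a product of matrix algebras by Weyl's
theorem. The matrix units lift to $A_L\otimes\hat R$, since $\hat R$ is complete, and
the lifts form a basis by Nakayama's lemma. So $A_L\otimes\hat R$ is a product of
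matrix algebras over $\hat R$ acting faithfully on $L\otimes\hat R$. Its column
modules are the required $\hat L_\omega$. Passing to $L\oplus L'$ shows that they do
not depend on $L$. Every $\omega$ occurs in some family, by Proposition 3(b) with
$a=1$.
\end{pf}

Let $\tau_i\in A_L$ act on the eigenspace of $I_i$ for $\ii[m]$ as
$e^{\pi\ii m/2}q^{m^2/2}$, and put $C=\tau_1\cdots\tau_r$. At $v=1$ the operator $C$
becomes the action of
\[
g_0=\exp(\tfrac\pi2X_1)\cdots\exp(\tfrac\pi2X_r)\in H .
\]
The $\tau_i$ implement the known braid group action on $U'_q(\kk)$ \cite{KP}; compare
the $\imath$quantum Weyl group of Wang and Zhang, as described in \cite{BM}. The
determinant argument below is the one used by Springer for Hecke algebras (see
\cite[Chapter 9]{GP}).

\begin{st}{Proposition 5}
The operator $C^h$ acts on $\hat L_\omega$ as $\zeta_\omega q^{c(\omega)}$, where
$\zeta_\omega$ is a root of unity.
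\end{st}

\begin{pf}
For $a_{ij}=-1$ we have
\[
\tau_i^{\pm1}I_j\tau_i^{\mp1}=\pm\bigl(q^{\pm1/2}I_iI_j-q^{\mp1/2}I_jI_i\bigr).
\]
Indeed, consider the part of $I_j$ which leads from the eigenvalue $\ii[m]$ of $I_i$
to $\ii[m+\delta]$, where $\delta\in\{1,-1\}$. Both sides multiply it by
$\pm\ii\delta q^{\pm(\delta m+1/2)}$, because
$[m+\delta]-q^{\mp1}[m]=\delta q^{\pm\delta m}$. It follows that
$\tau_i^{-1}I_j\tau_i=\tau_jI_i\tau_j^{-1}$, that is,
\begin{equation}\label{br}
(\tau_i\tau_j)I_i(\tau_i\tau_j)^{-1}=I_j .
\end{equation}
Since $\tau_i$ and $\tau_j$ are the same function of $I_i$ and of $I_j$, this gives
$\tau_i\tau_j\tau_i=\tau_j\tau_i\tau_j$. For $a_{ij}=0$ the operator $\tau_i$ commutes
with $I_j$ and $\tau_j$. So reduced expressions define operators $\tau_w$ for all $w$
in the Weyl group, and $C^h=\tau_{w_0}^2$ by the well-known identity in the braid
group \cite{BS}.

We claim that $w\alpha_i=\alpha_j$ implies $\tau_wI_i\tau_w^{-1}=I_j$. If $w\ne1$,
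choose $k$ with $w\alpha_k<0$ and write $w=w'u$, where $u\in\langle s_i,s_k\rangle$
and $w'$ is shortest in its coset. As $w'\alpha_i$ and $w'\alpha_k$ are positive,
$u\alpha_k$ is negative and $u\alpha_i$ is simple. Thus $u=s_k$ if $a_{ik}=0$, and
$u=s_is_k$ if $a_{ik}=-1$. The claim follows from \eqref{br} by induction on the
length. Taking $w=w_0s_i$ we get $\tau_{w_0}I_i\tau_{w_0}^{-1}=I_{i^*}$.

Hence $C^h$ commutes with all $I_i$ and acts on $\hat L_\omega$ by a scalar
$\theta\in\hat R$. By \eqref{cas}, its determinant $\theta^{\dim\omega}$ is
$q^{c(\omega)\dim\omega}$ times a root of unity. So $\theta q^{-c(\omega)}$ is a root
of unity.
\end{pf}

\begin{st}{Proposition 6}
{\rm(a)} Every family is a direct sum $L=\bigoplus_cL^c$ of families such that
$\ch L^c$ involves only those $\omega$ for which $c(\omega)=c$.

{\rm(b)} We have $L=S^{\oplus n}\oplus L'$, where there are no nonzero homomorphisms
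between $S$ and $L'$ in either direction, over $R$ or at any admissible point.
\end{st}

\begin{pf}
(a) Choose $k>0$ with $\zeta_\omega^k=1$ for all $\omega$ occurring in $L\oplus S$. By
Proposition 5, $C^{hk}$ is diagonalizable over $\F$ with eigenvalues $q^{kc}$.
Lagrange's formula shows that its spectral projections are regular at all admissible
$a\neq1$. They are regular at $1$ by Proposition 4. So they are defined over $R$.

(b) By \eqref{cas}, $c(\omega)\ge c_0:=rh\kappa^2/2$, with equality exactly when only
$m=\pm\kappa$ occur. Hence $S=S^{c_0}$, and \eqref{S} holds on $L^{c_0}$. For
$\kappa=0$ the family $L^{c_0}$ is therefore a multiple of $S$. For $\kappa=\frac12$
it is a direct sum of the families given by simple $\mathcal C$-modules, and
nonisomorphic ones admit no nonzero homomorphisms in any fibre. For $c\ne c_0$ the
fibres of $L^c$ and $S$ are separated by $C^{hk}$ if $a\ne1$, and by $\Omega$ if
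$a=1$. A homomorphism over $R$ vanishing in all fibres is zero.
\end{pf}

\sect{6. A trace on the endomorphism algebras}

Let $Q$ act on the weight $\mu$ of any lattice as $q^{-(2\rho,\mu)}$. Conjugation by
$Q$ is the square of the antipode. If $x_k$ and $x^k$ are dual bases of $V$ and $V^*$,
the following maps are therefore $U_q(\g)$-linear:
\begin{align*}
b&:1\mapsto\textstyle\sum x_k\otimes x^k, & e&:y\otimes x\mapsto y(x),\\
b'&:1\mapsto\textstyle\sum x^k\otimes Q^{-1}x_k, & e'&:x\otimes y\mapsto y(Qx)
\qquad(x\in V,\ y\in V^*).
\end{align*}
For homomorphisms $f:L\otimes V\to M$ and $g:M\to L\otimes V$ put
\[
f^\sharp=(f\otimes1)(1\otimes b):L\to M\otimes V^*,\qquad
g^\flat=(1\otimes e')(g\otimes1):M\otimes V^*\to L .
\]
The operations $\sharp$ and $\flat$ are bijections between the corresponding spaces of
homomorphisms, over $R$ and in every fibre; their inverses are built from $e$ and
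$b'$. We have $f^\sharp l=\sum f(l\otimes x_k)\otimes x^k$ and
$Qx^k=x^k\circ Q^{-1}$. Hence, for any linear operator $Z$ on $M$,
\begin{equation}\label{tr}
\Tr(g^\flat f^\sharp)=\Tr\bigl((1\otimes Q)gf\bigr),\qquad
\Tr\bigl(g^\flat(Z\otimes Q)f^\sharp\bigr)=\Tr(Zfg).
\end{equation}

\begin{st}{Proposition 7}
For any lattice $W$ and homomorphisms $f:S\otimes W\to S$, $g:S\to S\otimes W$ we have
$\Tr\bigl(f(1\otimes Q)g\bigr)=\Tr(fg)$.
\end{st}

\begin{pf}
We may work over $\F$ and assume $W=V_\lambda$. By Proposition 3(a), $f$ is determined
by $\phi(s)=f(s\otimes\xi_\lambda)$, and by Proposition 2,
$\gamma_i\phi=(-1)^{\lambda_i}\phi\gamma_i$. By Schur's lemma such $\phi$ form a space
of dimension at most one. So $n\le1$ in Proposition 6(b) for $S\otimes V_\lambda$. If
$n=0$ there is nothing to prove. If $n=1$, we may take for $f$ and $g$ the projection
and the inclusion over $R$, so that $fg=1$. Put
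\[
\sigma_\lambda=\Tr\bigl(f(1\otimes Q)g\bigr)/\Tr(fg)\in R .
\]
This ratio does not change when $f$ and $g$ are rescaled, and it equals $1$ at $v=1$.
Formulas \eqref{tr} with $L=M=S$ and $Z=1$ give
$\sigma_{\lambda^*}\sigma_\lambda=1$.

The maps $J\mapsto\gamma_{i^*}J\gamma_i$ are commuting involutions on the linear
operators on $S$. A joint eigenvector $J$ satisfies $J\gamma_i=\eta_i\gamma_{i^*}J$
with signs $\eta_i$, and it is invertible by Schur's lemma. The automorphism
$E_i\mapsto\eta_iE_{i^*}$, $F_i\mapsto\eta_iF_{i^*}$, $K_i\mapsto K_{i^*}$ of $U_q(\g)$
is implemented by a linear isomorphism $J':V_\lambda\to V_{\lambda^*}$, which commutes
with $Q$. By \eqref{S} and \eqref{co}, both $J$ and $J\otimes J'$ conjugate $I_i$ into
$\eta_iI_{i^*}$. Thus $Jf(J\otimes J')^{-1}$ and $(J\otimes J')gJ^{-1}$ are
homomorphisms for $\lambda^*$ with the same two traces. Hence
$\sigma_{\lambda^*}=\sigma_\lambda$, so $\sigma_\lambda=\pm1$. The value at $v=1$ shows
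that $\sigma_\lambda=1$.
\end{pf}

For a lattice $V$ let $\mathcal E_V=\End(S\otimes V)$, and put
$t(f)=\Tr\bigl((1\otimes Q)f\bigr)\in R$ for $f\in\mathcal E_V$.

\begin{st}{Proposition 8}
We have $t(fg)=t(gf)$. For every admissible $a$ the algebra
$\mathcal E_V(a)=\mathcal E_V/(v-a)\mathcal E_V$ equals
$\End\bigl((S\otimes V)(a)\bigr)$, and the form $t(gf)$ is nondegenerate on it.
\end{st}

\begin{pf}
Put $L=S$, $M=S\otimes V$, $W=V\otimes V^*$ and $Z=1\otimes Q$. The right-hand sides
in \eqref{tr} are $t(gf)$ and $t(fg)$, and the left-hand sides agree by Proposition 7.
Further, $\sharp$ and $\flat$ identify $\mathcal E_V$ with $\Hom(S,S\otimes W)$ and
$\Hom(S\otimes W,S)$, and similarly in each fibre. By Proposition 6(b), both modules
are $R^n$, their fibres at $a$ are the full spaces of homomorphisms at $a$, and
$\Tr(g^\flat f^\sharp)$ is $\dim S$ times the standard pairing.
\end{pf}

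By Proposition 4, $\mathcal E_V\otimes\hat\F$ is a product of matrix algebras, one for
each $\omega$ in $(S\otimes V)(1)$. Denote their matrix traces by ${\rm tr}_\omega$.
Since $t$ is symmetric,
\begin{equation}\label{wt}
t=\sum_\omega d(\omega)\,{\rm tr}_\omega,\qquad d(\omega)\in\hat\F .
\end{equation}
Passing to $V\oplus V'$ shows that $d(\omega)$ does not depend on $V$.

\sect{7. Regularity of the weights of the trace}

Let $\mathcal R$ be the complex span of the characters $\chi_\omega$ of type $\kappa$.
Let $\mathcal P\subset\mathcal R$ be the span of the characters of all direct summands,
over $R$, of the families $S\otimes V$.

\begin{st}{Proposition 9}
We have $\mathcal P=\mathcal R$. Consequently $d(\omega)\in R$ for all $\omega$.
\end{st}

\begin{pf}
If an idempotent $p\in\mathcal E_V$ has image with character
$\sum n_\omega\chi_\omega$, then $\sum n_\omega d(\omega)=t(p)\in R$. So the second
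assertion follows from the first by linearity.

Let $\mathcal Z$ be the orthogonal complement of $\mathcal P$ in $\mathcal R$ for the
scalar product of $L^2(H)$. We let $\Omega$ act on functions by left invariant
differentiation. Its eigenspaces in $\mathcal R$ are finite dimensional, and by
Proposition 6(a) the space $\mathcal P$ is the sum of its intersections with them.
Therefore $\mathcal R=\mathcal P\oplus\mathcal Z$ and
$\Omega\mathcal Z\subset\mathcal Z$. If $\chi$ is the character of a $\g$-module,
regarded as a function on $H$, then $\mathcal P$ is stable under multiplication by
$\chi$ and by $\bar\chi$. Hence $\chi\mathcal Z\subset\mathcal Z$. We show in three
steps that $\mathcal Z=0$.
\smallskip

\emph{Step 1: all functions in $\mathcal Z$ vanish at $g_0$.} Fix an eigenvalue $c$.
Choose $V$ so that the fibre at $1$ of $L=(S\otimes V)^c$ contains every $\omega$ with
$c(\omega)=c$, and put $A=A_L$. If $p\in A$ is an idempotent, then $Ap$ is a family,
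and by Proposition 4
\[
\ch(Ap)=\sum_{c(\omega)=c}\Tr\bigl(p(1)|_\omega\bigr)\chi_\omega .
\]
By Propositions 3(b) and 6(a), $Ap$ is a quotient of some $(S\otimes V')^c$. A
polynomial in the $I_i$ which vanishes on $L$ vanishes on all $\hat L_\omega$ with
$c(\omega)=c$, and so on $(S\otimes V')^c$. Thus $(S\otimes V')^c$ is an $A$-module.
Since $Ap$ is projective over $A$, the quotient map splits, and
$\ch(Ap)\in\mathcal P$.

By Proposition 5 the element $q^{-c/h}C\in A$ has finite order. So it equals
$\sum_\zeta\zeta p_\zeta$, with roots of unity $\zeta$ and orthogonal idempotents
$p_\zeta\in A$. Its value at $v=1$ is $g_0$, whence
\[
\sum_{c(\omega)=c}\overline{\chi_\omega(g_0)}\,\chi_\omega
=\sum_\zeta\bar\zeta\,\ch(Ap_\zeta)\in\mathcal P .
\]
The scalar product of $\varphi\in\mathcal R$ with this function is the value at $g_0$
of the $c$-component of $\varphi$. Summing over $c$ completes Step 1.
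\smallskip

\emph{Step 2: if $X\in\g$ is fixed by $\Ad g_0$ and $\Tr(g_0X)=0$ in all
$\g$-modules, then $X=0$.} Let $G$ be the simply connected complex group of $\g$. The
image of $g_0$ in $G$ is semisimple and represents a Coxeter element. A Coxeter element
fixes no nonzero vector of the Cartan subalgebra and has $r$ orbits on the roots
\cite{K1}. So the fixed space $\g^{g_0}$ has dimension at most $r$; hence the image of
$g_0$ is regular and the dimension is $r$. By Steinberg's theorem \cite{St}, the
differentials of the $r$ fundamental characters of $G$ are linearly independent at
every regular element. At $g_0$ they are the functionals $X\mapsto\Tr(g_0X)$, and they
vanish on the complement $(\Ad g_0^{-1}-1)\g$ of $\g^{g_0}$. So they form a basis of the
dual space of $\g^{g_0}$, as required.
\smallskip

\emph{Step 3.} Suppose $\mathcal Z\ne0$. Its elements are analytic functions on the
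connected group $H$. Choose a nonzero $\varphi\in\mathcal Z$ with the least order of
vanishing $n$ at $g_0$. By Step 1, $n\ge1$. Write
$\varphi(g_0\exp X)=\varphi_n(X)+O(|X|^{n+1})$, where $\varphi_n\ne0$ is a homogeneous
polynomial of degree $n$ on $\kk$. Let $D$ be a complex vector field on $H$ whose value
at $g_0$ is $Y\in\kk$. Then $D\varphi(g_0\exp X)=\partial_Y\varphi_n(X)+O(|X|^n)$. So
$\partial_Y\varphi_n=0$ whenever $D\varphi$ vanishes at $g_0$ to order at least $n$.

This applies to the fields generating conjugations, which annihilate $\varphi$. Their
values at $g_0$ span $(\Ad g_0^{-1}-1)\kk$. It also applies to
$D_\chi=\sum_\alpha(X_\alpha\chi)X_\alpha$, where $\chi$ is the character of a
$\g$-module. Indeed,
\[
2D_\chi\varphi=(\Omega\chi)\,\varphi+\chi\,\Omega\varphi-\Omega(\chi\varphi),
\]
and $\varphi$, $\Omega\varphi$, $\Omega(\chi\varphi)$ lie in $\mathcal Z$, so each term
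on the right vanishes to order at least $n$.

Let $X\in\kk$ be orthogonal, for the invariant bilinear form, to the values at $g_0$
of all these fields. Then $X$ is fixed by $\Ad g_0$ and $(X\chi)(g_0)=0$ for all
$\chi$. By Step 2, $X=0$. So these values span $\kk$, and all partial derivatives of
$\varphi_n$ vanish. This contradicts $n\ge1$.
\end{pf}

\sect{8. Complete reducibility}

From now on $q=a^N$ is a number which is not a root of unity. For the parameter $-q$
we use the point $a'=e^{\pi\ii/N}a$, so that $(-q)^{1/2}=\ii q^{1/2}$. In type $A$, a
connection between nonclassical representations, Clifford algebras and a change of the
sign of the parameter appears in Wenzl's work \cite{We2}.

\begin{st}{Proposition 10}
The substitution $I'_i=\gamma_iI_i$ identifies representations $(I'_i)$ of
$U'_{-q}(\kk)$ of type $\frac12$ with representations $(I_i)$ of $U'_q(\kk)$ of type
$(+,\dots,+)$ equipped with a commuting action of $\mathcal C$.
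\end{st}

\begin{pf}
Start from $(I'_i)$ and its operators $\gamma_i$. By \eqref{gam}, the operators
$I_i=\gamma_iI'_i$ commute with all $\gamma_j$. Whenever the $I_i$ commute with
$\mathcal C$ and $I'_i=\gamma_iI_i$, we have for $a_{ij}=-1$
\[
{I'_i}^2I'_j+(q+q^{-1})I'_iI'_jI'_i+I'_j{I'_i}^2+I'_j
=\gamma_j\bigl(I_i^2I_j-(q+q^{-1})I_iI_jI_i+I_jI_i^2+I_j\bigr).
\]
So the relations \eqref{r1} for $-q$ and for $q$ correspond, and so do the relations
\eqref{r2}. Finally, for $m\in\frac12+\Z$ the number $\ii[m]$ computed at $-q$ equals
$(-1)^{m-1/2}[m]_+$ computed at $q$. Hence the types correspond. The same formula shows
that, when we start from $(I_i)$ and an action of $\mathcal C$, the given $\gamma_i$ are
the operators attached to $I'_i$ in section 3.
\end{pf}

\begin{st}{Theorem 1}
Let $\g$ be of type $A$, $D$ or $E$ and of rank at least $2$, and let $q\in\C^\times$
not be a root of unity. Then all finite dimensional representations of $U'_q(\kk)$ are
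completely reducible.
\end{st}

\begin{pf}
By Proposition 1 we may treat each type separately.
\smallskip

\emph{Case 1: classical type $\kappa$.} We first show that every $\mathcal E_V(a)$ is
semisimple. Let $f\in\mathcal E_V$ be such that $f(a)$ is nilpotent. Then all
nonleading coefficients of the characteristic polynomial of $f$ on $S\otimes V$ vanish
at $a$. Take the algebraic closure of $\F$ inside an algebraic closure of $\hat\F$, and
extend to it the valuation of $\F$ given by the order of vanishing at $a$. All
eigenvalues of $f$ have positive valuation. Each ${\rm tr}_\omega f$ is a sum of such
eigenvalues, and $d(\omega)\in R$ by Proposition 9. By \eqref{wt}, $t(f)$ vanishes at
$a$. Thus $t$ is zero on all nilpotent elements of $\mathcal E_V(a)$. The radical of
this algebra therefore lies in the kernel of the form $t(gf)$, which is zero by
Proposition 8.

Now let $M$ be a subrepresentation of $P=(S\otimes V)(a)$. By Proposition 3(b), $M$ is
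the image of a homomorphism $f:P'\to P$ with $P'=(S\otimes V')(a)$. Since
$\End(P\oplus P')=\mathcal E_{V\oplus V'}(a)$ is semisimple, there is a homomorphism
$g:P\to P'$ with $fgf=f$. Then $fg$ is a projection of $P$ onto $M$. So $P$ is
completely reducible. By Proposition 3(b), so is every representation of type $\kappa$.
\smallskip

\emph{Case 2: nonclassical type $\epsilon$.} The automorphism
$I_i\mapsto\epsilon_iI_i$ reduces us to a representation $M$ of type $(+,\dots,+)$. Let
$S$ be a simple $\mathcal C$-module. By Proposition 10 and Case 1 for $-q$, the outer
tensor product $S\boxtimes M$ is a semisimple module over
$\mathcal C\otimes U'_q(\kk)$. Its submodules are exactly the $S\boxtimes M'$ with $M'$
a subrepresentation of $M$. Hence $M$ is completely reducible.
\end{pf}

\sect{9. Classification theorems}

\begin{st}{Theorem 2}
For every irreducible representation $\omega$ of $\kk$ there is a family $L_\omega$ with
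$L_\omega(1)\cong\omega$. The representations $T_\omega=L_\omega(a)$ are irreducible and
pairwise nonequivalent, and every irreducible representation of $U'_q(\kk)$ of the
classical type is one of them. For any family $L$,
\begin{equation}\label{dec}
\ch L=\sum n_\omega\chi_\omega\quad\text{implies}\quad
L(a)\cong\bigoplus T_\omega^{\,\oplus n_\omega}.
\end{equation}
In particular, $T_\omega$ does not depend on the choice of $L_\omega$.
\end{st}

\begin{pf}
Fix $\kappa$ and let $P=S\otimes V$. By Proposition 4 the algebra $A_P\otimes\F$ becomes
semisimple over $\hat\F$, so it is semisimple. Each simple submodule $M$ of
$P\otimes\F$ is spanned by the family $M\cap P$, whose character depends only on the
isomorphism class of $M$. Let $V$ and $M$ vary. Nonisomorphic $M$ have no common
constituent over $\hat\F$, so their characters involve disjoint sets of $\omega$. By
Proposition 9 these characters span $\mathcal R$. Hence each of them is of the form
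$n\chi_\omega$, and every $\omega$ occurs. The division algebra $\End M$ becomes the
algebra of $n\times n$ matrices over $\hat\F$, so it is central over $\F=\C(v)$. By
Tsen's theorem $n=1$. We put $L_\omega=M\cap P$.

For any family $L$, Proposition 4 shows that every word in the $I_i$ has the same trace
on $L$ as on $\bigoplus L_\omega^{\oplus n_\omega}$. The fibres at $a$ then have equal
traces and are completely reducible by Theorem 1. This proves \eqref{dec}.

Apply \eqref{dec} to $P$. By Propositions 8 and 4,
\[
\sum_{\omega,\omega'}n_\omega n_{\omega'}\dim\Hom(T_\omega,T_{\omega'})
=\dim\End P(a)=\operatorname{rank}\mathcal E_V=\sum_\omega n_\omega^2 .
\]
Any two $\omega,\omega'$ of type $\kappa$ occur in a common $P$, so
$\dim\Hom(T_\omega,T_{\omega'})=\delta_{\omega\omega'}$. With Theorem 1 this gives
irreducibility and nonequivalence. By Proposition 3(b), every irreducible representation
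of type $\kappa$ is a quotient of some $P(a)$, and so is a $T_\omega$.
\end{pf}

Now let $S$ be the fixed simple $\mathcal C$-module, regarded at $q=1$ as an irreducible
representation of $\kk$. Let $\Gamma$ be the group generated by the weights of $\kk$ in
$\g$. Denote by $\Lambda$ the set of those $\omega$ whose highest weight is congruent to
that of $S$ modulo $\Gamma$. For $\omega\in\Lambda$ and $\epsilon\in\{\pm1\}^r$ put
\[
T_{\epsilon,\omega}=\Hom_{\mathcal C}\bigl(S,L_\omega(a')\bigr),\qquad
I_i\ \text{acting as}\ \epsilon_i\gamma_iI'_i ,
\]
where the $I'_i$ are the generators of $U'_{-q}(\kk)$. The proof below shows that all
$\omega\in\Lambda$ have type $\frac12$, so this makes sense.

\begin{st}{Theorem 3}
Under the assumptions of Theorem 1, the following is a complete list, without
repetitions, of the irreducible finite dimensional representations of $U'_q(\kk)$:

{\rm(a)} the representations $T_\omega$, of dimension $\dim\omega$, where $\omega$ is any
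irreducible representation of $\kk$;

{\rm(b)} the representations $T_{\epsilon,\omega}$, of dimension $\dim\omega/\dim S$,
where $\epsilon\in\{\pm1\}^r$ and $\omega\in\Lambda$.
\end{st}

\begin{pf}
By Proposition 1, Theorem 2 and the automorphisms $I_i\mapsto\epsilon_iI_i$, it remains
to consider the type $(+,\dots,+)$. By Proposition 10, $M\mapsto S\boxtimes M$ is a
bijection from the irreducible representations of this type to those irreducible
representations of $U'_{-q}(\kk)$ of type $\frac12$ which are multiples of $S$ as
$\mathcal C$-modules. The $\mathcal C$-isotypic components of a family are direct
summands over $R$, so their ranks can be read off at $v=1$. By Theorem 2 for $-q$, it
suffices to prove that the following conditions are equivalent:
\smallskip

(i) $\omega$ has type $\frac12$ and is a multiple of $S$ as a $\mathcal C$-module;

(ii) $\omega$ occurs in $S\otimes V$ for a $\g$-module $V$ with weights in the root
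lattice;

(iii) $\omega\in\Lambda$.
\smallskip

Assume (i). A nonzero $\mathcal C$-linear map $S\to\omega$ has all signs $\eta_i=1$ in
the proof of Proposition 3(b). So we may take for $\lambda$ a large multiple of $2\rho$,
which gives (ii). Conversely, let $\mu=\sum k_j\alpha_j$. Conjugation by
$\prod\gamma_j^{k_j}$ sends $\gamma_i$ to $(-1)^{\mu_i}\gamma_i$. By Proposition 2, the
module $S\otimes V$ in (ii) is then a multiple of $S$ over $\mathcal C$, which gives (i).

Let $H_0$ be the kernel of the action of $H$ on $\g$; it is central. The modules $V$ in
(ii) are trivial on $H_0$. Every irreducible representation of $H/H_0$ occurs in one of
them, namely in a tensor power of the faithful self-dual module $\g$. So (ii) holds if
and only if $H_0$ acts trivially on $S^*\otimes\omega$. The weights trivial on $H_0$ are
those of $\Gamma$, so this is (iii).
\end{pf}

We make $\Lambda$ explicit. The simple $\mathcal C$-modules are the irreducible
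$\kk$-modules with $X_i^2=-\frac14$. In types $A$ and $D$ we take for $S$ the
representation with highest weight $(\frac12,\dots,\frac12)$ of ${\rm so}_n$,
respectively of the first summand ${\rm so}_r$. In types $E_6$, $E_7$, $E_8$ the
dimension formula of section 3 gives $8$, $8$, $16$, so we can take the defining
representation of $\kk$. In the five cases $\g/\kk$ is the traceless symmetric square of
$\C^n$, the product $\C^r\otimes\C^r$, the primitive part of $\bigwedge^4\C^8$, the
module $\bigwedge^4\C^8$, and the half-spin module with highest weight
$(\frac12,\dots,\frac12)$. This determines $\Gamma$. In the usual coordinates $m_j$ of
highest weights (with $m'_j$ for the second summand, and partitions for ${\rm sl}_8$) we
obtain the following table.

\begin{center}
\small
\begin{tabular}{l|l|l|l}
$\g$ & $\kk$ & $\dim S$ & condition for $\omega\in\Lambda$\\ \hline
$A_{n-1}$ & ${\rm so}_n$ & $2^{\lfloor(n-1)/2\rfloor}$ &
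$m_j\in\frac12+\Z$; for even $n$, $\sum(m_j-\frac12)$ is even\\
$D_r$ & ${\rm so}_r\oplus{\rm so}_r$ & $2^{\lfloor(r-1)/2\rfloor}$ &
$m_j\in\frac12+\Z$, $m'_j\in\Z$; for even $r$, $\sum(m_j-\frac12+m'_j)$ is even\\
$E_6$ & ${\rm sp}_8$ & $8$ & $\sum m_j$ is odd\\
$E_7$ & ${\rm sl}_8$ & $8$ & $\sum m_j\equiv1\pmod4$\\
$E_8$ & ${\rm so}_{16}$ & $16$ & $\sum m_j$ is odd
\end{tabular}
\end{center}

In the first row, replacing the last coordinate by its absolute value maps $\Lambda$
bijectively onto the half-integral sequences
$m_1\ge\dots\ge m_{\lfloor n/2\rfloor}\ge\frac12$. These are the parameters of the
nonclassical representations in \cite{IK}.

\begin{st}{Corollary}
Let $V$ be a finite dimensional type 1 module of $U_q(\g)$. The multiplicity of
$T_{\omega'}$ in $T_\omega\otimes V$ equals the corresponding multiplicity for
$\kk\subset\g$. In particular, the branching rule from $U_q(\g)$ to $U'_q(\kk)$ is the
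classical one for every $q$ which is not a root of unity.
\end{st}

\begin{pf}
Apply \eqref{dec} to $L_\omega\otimes V_\lambda$. For the last assertion take $\omega$
trivial.
\end{pf}

\emph{Remark.} Theorem 1 fails for the split algebras of types $A_1$, $B_r$ and $C_r$.
Each of them has a line of one-dimensional representations along which one generator
takes arbitrary values and the others are constant \cite{Sc}. Substituting a Jordan block
for this value gives a representation which is not completely reducible. The two
remaining finite types, $F_4$ and $G_2$, are not treated here.

\end{document}
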